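\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{notat}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\core}{core}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Relative theorems of Kreknin type]{Finite groups and Lie rings:\\
relative theorems of Kreknin type\\ with quadratic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite $p$-group, graded Lie ring, derived length,
fixed-point-free automorphism}
\subjclass{Primary 20D45; secondary 17B40, 17B70, 20F40}

\begin{abstract}
Let $A$ be an abelian fixed-point-free group of automorphisms of a finite
$p$-group $G$, of exponent dividing $p-1$. Let $H$ be an invariant subgroup
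containing the eigenelements of all but $t$ weights. Under an arithmetic
condition on these $t$ weights, it is shown that $H$ contains the term
$G^{(t(t+1)/2)}$ of the derived series. For graded Lie rings the same bound
is obtained under a weaker condition, and the zero component is allowed to
act nilpotently.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a fixed-point-free automorphism of order $n$ of a finite
group $G$. If $n$ is a prime, then $G$ is nilpotent by Thompson's theorem
\cite{tho}, and its class is bounded in terms of $n$ by the theorem of
Higman \cite{hi} and Kreknin--Kostrikin \cite{kk}. For composite $n$ one asks
about the Fitting height and the derived length. The sharp bound for the
Fitting height is now known for coprime actions, by work of Turull and Yang
(see \cite{eg}), and for groups of odd order, by Ercan and G\"ulo\u{g}lu
\cite{eg}. A bound for the derived length was found by Kov\'acs \cite{kov}
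for $n=4$, and by Khukhro, Makarenko, and Shumyatsky \cite{kms} when $n$ is a
power of $2$ and the involution in $\langle\varphi\rangle$ has a centralizer
of given nilpotency class. The general case is recorded as open in \cite{bm}.

The model for these results is Kreknin's theorem \cite{kr}: a
$(\Z/n\Z)$-graded Lie ring $L$ with $L_0=0$ has derived length less than
$2^n$. What its proof establishes is a relative statement,
\begin{equation}\label{e-kr}
L^{(2^k-1)}\subseteq \langle L_{k+1},\dots ,L_{n-1}\rangle ,
\end{equation}
so that the bound doubles each time a component is dropped. Shalev \cite{sha}
noticed that only the non-zero components need to be counted. Khukhro and
Shumyatsky \cite{ks} allowed $L_0$ to act nilpotently with index $c$, at the
cost of a factor of about $c+1$ for each component. Kreknin's bound is
expected to be far from the truth.

In this paper such products are replaced by sums, provided that the dropped
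components satisfy the following condition. The grading group need not be
cyclic, and the argument applies to groups as well as to Lie rings.

\begin{definition*}
An element $j$ of a subset $S$ of an abelian group is \emph{extreme} in $S$
if there is no $a\ne 0$ such that both $j+a$ and $j-a$ belong to $S$. A finite
set $T$ is \emph{scattered} if every non-empty subset $S\subseteq T$ has an
extreme element. It is \emph{strongly scattered} if this element can always
be chosen outside $S+S$.
\end{definition*}

For example, all finite subsets of torsion-free groups are scattered, and so
are the sets without three-term progressions. The set
$\{1,\dots ,k\}\subseteq \Z/n\Z$ is strongly scattered if $2k<n$; see
Lemma~\ref{l-ex}.

Let $A$ be an abelian group of automorphisms of a finite $p$-group $G$, of
exponent dividing $p-1$. A \emph{weight} is a homomorphism $j$ from $A$ to
the group of $p$-adic units. The group of weights is written additively. We
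put
$$
G_j=\{g\in G\mid g^a=g^{j(a)}\text{ for all }a\in A\}.
$$
In general these sets of \emph{eigenelements} are not subgroups.

\begin{theorem}\label{t1}
Let $G$ be a finite $p$-group, and $A$ an abelian group of its automorphisms
of exponent dividing $p-1$ with $C_G(A)=1$. Let $H$ be an $A$-invariant
subgroup for which the set $T=\{j\mid G_j\not\subseteq H\}$ is strongly
scattered, and let $t=|T|$. Then $G^{(t(t+1)/2)}\leqslant H$.
\end{theorem}

The bound does not depend on $p$, on $|A|$, or on the number of weights
occurring in $G$. In particular, the first half of the inclusions
\eqref{e-kr} holds in these groups with a quadratic bound.

\begin{corollary}\label{c1}
Let $\varphi$ be a fixed-point-free automorphism of a finite $p$-group $G$,
of order $n$ dividing $p-1$, and identify the group of weights of
$\langle\varphi\rangle$ with $\Z/n\Z$. If $2k<n$, then
$G^{(k(k+1)/2)}\leqslant\langle G_{k+1},\dots ,G_{n-1}\rangle$.
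\end{corollary}

For Lie rings more is true.

\begin{theorem}\label{t2}
Let $L$ be a Lie ring graded by an abelian group, and $M$ a homogeneous
subring containing $L_0$. Suppose that the set
$T=\{j\mid L_j\not\subseteq M\}$ is scattered, $|T|=t$, and
$$
[L,\underbrace{L_0,\dots ,L_0}_{c}\,]\subseteq M
$$
for some $c\geqslant 1$. Then $L^{(d)}\subseteq M$ for
$d=ct\lceil t\log_2(c+1)\rceil$. If $c=1$, and in particular if $L_0=0$, one
can take $d=t(t+1)/2$.
\end{theorem}

No bound smaller than $ct$ is possible; see Remark~\ref{r1}. Some condition
on $T$ is necessary, since the simple algebra $\mathfrak{so}_3$ has a grading
by the four-group with trivial zero component.

These results fall short of the two main aims in this area. The set of all
non-zero residues modulo $n$ is not scattered for $n\geqslant 4$. Thus the
theorems do not give a polynomial bound in Kreknin's theorem itself, and
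they do not settle its analogue for arbitrary finite groups.

Section~\ref{s-prelim} contains notation and a nilpotency criterion for
graded modules. Theorem~\ref{t2} is proved in \S\,\ref{s-rings}. As in
\cite{kr}, we enlarge $M$ by adjoining a component. The difference is that
we try every missing component and intersect the resulting ideals. The
intersection turns out to be nilpotent modulo the largest homogeneous ideal
inside $M$, so the induction hypothesis is used once rather than twice.
Theorem~\ref{t1} is proved in \S\,\ref{s-groups}. The associated Lie ring
need not reflect the derived length of a group, so there it only serves to
construct a short subnormal series from $H$ to $G$. The main step is then
carried out in the group itself.

\section{Preliminaries}\label{s-prelim}

A Lie ring $L$ is graded by an abelian group $\Gamma$ if
$L=\bigoplus_{j\in\Gamma}L_j$ and $[L_i,L_j]\subseteq L_{i+j}$. An additive
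subgroup $X$ is homogeneous if it is the sum of the $X_j=X\cap L_j$.
Commutators are left-normed, and $[X,{}_kY]$ stands for $[X,Y,\dots ,Y]$ with
$k$ entries $Y$. For Lie rings and for groups, $\gamma_i(L)$ and $L^{(i)}$
are the terms of the lower central and derived series, with
$\gamma_1(L)=L^{(0)}=L$. Recall that $L^{(i)}\subseteq\gamma_{2^i}(L)$.

\begin{notat}
For a homogeneous additive subgroup $X$ of $L$, let $\core X$ be the largest
homogeneous ideal of $L$ contained in $X$. For a subgroup $X$ of a group $G$,
let $\core X$ be the largest normal subgroup of $G$ contained in $X$.
\end{notat}

Subsets of (strongly) scattered sets are clearly (strongly) scattered.
Statements like part (c) below are familiar in additive number theory; compare
\cite{str}.

\begin{lemma}\label{l-ex}
Let $T$ be a subset of size $t$ of an abelian group $\Gamma$.

{\rm (a)} If $\Gamma=\Z/n\Z$ and $T\subseteq\{u,u+1,\dots ,u+k\}$ with
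$2k<n$, then $T$ is scattered.

{\rm (b)} If $\Gamma=\Z/n\Z$ and $T\subseteq\{1,\dots ,k\}$ with $2k<n$, then
$T$ is strongly scattered.

{\rm (c)} If $\Gamma$ has no non-zero elements of order less than $3^t$, then
$T$ is scattered.
\end{lemma}

\begin{proof}
(a) Let $j$ be the first element of a subset $S$ in the list
$u,\dots ,u+k$. If $j\pm a\in S$ with $a\ne0$, then both $a$ and $-a$ have
representatives in $\{1,\dots ,k\}$, which contradicts $2k<n$.

(b) The least element $j$ of $S$ is extreme, as in (a), and
$S+S\subseteq\{2j,\dots ,2k\}$ does not contain $j$.

(c) Suppose that $S\subseteq T$ is a minimal non-empty set without extreme
elements. For each $s\in S$ choose $s^+,s^-\in S\setminus\{s\}$ with
$2s=s^++s^-$. By minimality, no proper non-empty subset of $S$ is closed under
both maps $s\mapsto s^{\pm}$. Fix $s_0\in S$, put $y_{s_0}=0$, and consider the
system
$$
2y_s-y_{s^+}-y_{s^-}=0,\qquad s\in S\setminus\{s_0\}.
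$$
It has no non-zero real solution, since a positive maximum or a negative
minimum would be attained on a proper closed subset. Hence its determinant $D$
is non-zero, and $|D|\leqslant 8^{(t-1)/2}<3^t$ by Hadamard's inequality. The
elements $y_s=s-s_0$ form a solution in $\Gamma$, so $D(s-s_0)=0$ for all $s$.
This is a contradiction, as $|S|>1$.
\end{proof}

Let $K$ be a $\Gamma$-graded Lie ring and $V=\bigoplus V_j$ a graded right
$K$-module. The \emph{support} of $V$ is the set of $j$ with $V_j\ne0$. For
$X\subseteq V$ and $Y\subseteq K$, let $XY^k$ be the additive subgroup
generated by the products $xy_1\cdots y_k$ with $x\in X$ and $y_i\in Y$.

\begin{lemma}\label{l-loop}
Let $j$ be an extreme element of the support of $V$, and let $v\in V_j$. If
$x_1,\dots ,x_k\in K$, where $k\geqslant1$, are homogeneous elements whose
degrees add up to $0$, then $vx_1\cdots x_k\in\sum_{i\geqslant1}vK_0^i$.
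\end{lemma}

\begin{proof}
We use induction on $k$. The assertion is clear if all the $x_i$ lie in
$K_0$, which includes the case $k=1$. So let $k\geqslant 2$, and let some
$x_i$ have degree $a\ne0$. Transposing two adjacent factors changes the
product by a product of the same kind with $k-1$ factors. By induction we may
therefore rearrange the factors as we please. One of $V_{j+a}$ and $V_{j-a}$
is zero. In the first case the product vanishes when $x_i$ is placed first,
and in the second case it vanishes when $x_i$ is placed last.
\end{proof}

\begin{lemma}\label{l-nil}
Suppose that the support of $V$ is contained in a scattered set $T$, and that
$V_jK_0^{c_j}=0$ for each $j\in T$. Then $VK^{\lambda}=0$ for
$\lambda=\prod_{j\in T}(c_j+1)-1$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, and may assume that $T$ is the support of $V$ and
is non-empty. Let $j$ be extreme in $T$, and put
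$\mu=\prod_{i\in T\setminus\{j\}}(c_i+1)-1$. Let $B_i$ be the submodule
generated by $V_jK_0^i$. We have a series of graded submodules
$$
V\supseteq B_0\supseteq B_0K\supseteq B_1\supseteq B_1K\supseteq\dots
\supseteq B_{c_j}=0 .
$$
By Lemma~\ref{l-loop}, the component of degree $j$ of $B_iK$ is contained in
$V_jK_0^{i+1}\subseteq B_{i+1}$. Thus the $c_j+1$ factors $V/B_0$ and
$B_iK/B_{i+1}$ are supported on $T\setminus\{j\}$, and by induction each of
them is annihilated by $K^{\mu}$. The other $c_j$ factors are annihilated by
$K$. It remains to note that $(c_j+1)\mu+c_j=\lambda$.
\end{proof}

If a Lie ring with $L_0=0$ has scattered support, then Lemma~\ref{l-nil}
already shows that it is nilpotent. Supports that force nilpotency were
studied in general by Moens \cite{mo}. In Theorem~\ref{t2} only the support
of $L/M$ is restricted, and $L/\core M$ may be non-nilpotent and have infinite
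support.

\section{Lie rings}\label{s-rings}

The main step is the following proposition, which needs no arithmetic
hypothesis. The idea of studying an ideal through its image in a module over
a subring comes from the theory of transitive Lie algebras and coinduced
modules; see \cite{bl}.

\begin{proposition}\label{p1}
Let $F$ be a homogeneous subring of a graded Lie ring $L$ such that
$[L,{}_{\lambda}F]\subseteq F$, and let $S=\{j\mid L_j\not\subseteq F\}$. For
each $j\in S$, let $Y_j$ be an additive subgroup of $L_j$ with
$[Y_j,L_0]\subseteq F$. If a homogeneous ideal $K$ is contained in the
subring $\langle F,Y_j\rangle$ for every $j\in S$, then
$\gamma_{\lambda+1}(K)\subseteq\core F$.
\end{proposition}

\begin{proof}
Put $W_i=F+[L,{}_iF]$ and $I_i=\core W_i$. Then $I_0=L$,
$I_\lambda=\core F$, and $[W_i,F]\subseteq W_{i+1}$. It suffices to prove that
\begin{equation}\label{e-main}
[I_i,K]\subseteq I_{i+1}\qquad\text{for all }i.
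\end{equation}

Fix $i$ and $j\in S$. Let $E$ be the set of all $x\in L$ such that, for every
$u\in I_i$, the component of degree $j$ of $[u,x]$ belongs to $W_{i+1}$. This
is a subring: we have $[u,[x,y]]=[[u,x],y]-[[u,y],x]$, and both $[u,x]$ and
$[u,y]$ lie in the ideal $I_i$.

The subring $E$ contains $F$, because $[I_i,F]\subseteq W_{i+1}$. It also
contains $Y_j$. Indeed, for $y\in Y_j$ the component of degree $j$ of $[u,y]$
lies in $[L_0,Y_j]\subseteq F\subseteq W_{i+1}$. Hence $K\subseteq E$, which
means that $[I_i,K]_j\subseteq W_{i+1}$.

For $j\notin S$ the same inclusion holds because $L_j\subseteq F$. Thus
$[I_i,K]$ is a homogeneous ideal contained in $W_{i+1}$, and \eqref{e-main}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
For a homogeneous subring $F\supseteq M$ and $j\in T$, let $c_j(F)$ be the
least integer $k\geqslant0$ such that $[L_j,{}_kL_0]\subseteq F$. Then
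$c_j(F)\leqslant c$. Put $w(F)=\sum_{j\in T}c_j(F)$, and let $R_s$ be the
intersection of the ideals $\core F$ over all such $F$ with
$w(F)\leqslant s$. Since $w(F)=0$ only for $F=L$, we have
$$
L=R_0\supseteq R_1\supseteq\dots\supseteq R_{ct},\qquad R_{ct}\subseteq M .
$$
We claim that
\begin{equation}\label{e-series}
\gamma_{e_s}(R_{s-1})\subseteq R_s,\qquad\text{where }\
e_s=\min\{2^s,(c+1)^t\}.
\end{equation}

Let $w(F)\leqslant s$. The quotient $L/F$ is a graded $F$-module with support
$S\subseteq T$, and $F_0=L_0$. By Lemma~\ref{l-nil} we have
$[L,{}_\lambda F]\subseteq F$, where
$$
\lambda+1=\prod_{j\in T}\big(c_j(F)+1\big)\leqslant e_s .
$$
For $j\in S$ put $Y_j=[L_j,{}_{c_j(F)-1}L_0]$. Then $[Y_j,L_0]\subseteq F$
and $w(\langle F,Y_j\rangle)\leqslant s-1$, so that
$R_{s-1}\subseteq\langle F,Y_j\rangle$. Proposition~\ref{p1} gives
$\gamma_{e_s}(R_{s-1})\subseteq\core F$, which proves \eqref{e-series}.

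By \eqref{e-series}, the derived length of $L/R_{ct}$ is at most
$$
\sum_{s=1}^{ct}\lceil\log_2e_s\rceil\leqslant ct\lceil t\log_2(c+1)\rceil .
$$
If $c=1$, the sum on the left is $1+2+\dots +t=t(t+1)/2$.
\end{proof}

\begin{remark}\label{r1}
Consider the well-known algebra of triangular derivations
$$
L=\bigoplus_{i=1}^{ct}\mathbb Q[x_1,\dots ,x_{i-1}]\,\partial_i .
$$
Divide the variables into $t$ blocks of size $c$. If $x_i$ is in the $k$-th
block, let $\deg\partial_i=-\deg x_i$ be the $k$-th basis vector of $\Z^t$.
Let $M$ consist of the derivations vanishing at the origin. The component
$L_0$ is spanned by the $x_l\partial_i$ with $l<i$ in the same block, so the
hypotheses of Theorem~\ref{t2} hold. Since
$[\partial_k,f\partial_i]=(\partial_kf)\partial_i$, induction on $k$ shows
that $L^{(k)}$ contains all the summands with $i>k$. Hence $L^{(ct-1)}$
contains $\partial_{ct}\notin M$. So for fixed $t$ the bound in
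Theorem~\ref{t2} is best possible up to a factor of order $\log c$.
\end{remark}

For groups we need one more fact about Lie rings. It is a variant of the
basic step in \cite{kr}.

\begin{lemma}\label{l-gen}
Let $L$ be a graded Lie ring with $L_0=0$, let $M$ be a homogeneous subring,
and let $S$ be the support of $L/M$. Suppose that $j$ is extreme in $S$, that
$j\notin S+S$, and that $L=\langle M,L_j\rangle$. Then $[L,L]_j\subseteq M$.
\end{lemma}

\begin{proof}
Let $E$ be the additive subgroup generated by the homogeneous elements $x$
with the following property: every commutator $[x,m_1,\dots ,m_k]$ of degree
$j$, where $k\geqslant1$ and the $m_i\in M$ are homogeneous, belongs to $M$.
Then $E$ is homogeneous, $M\subseteq E$, $[E,M]\subseteq E$, and
$[E,M]_j\subseteq M$. By Lemma~\ref{l-loop} applied to the $M$-module $L/M$,
we also have $L_j\subseteq E$.

Let $x,y\in E$ be homogeneous elements whose degrees add up to $j$. Since
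$j\notin S+S$, one of them lies in $M$, and therefore $[x,y]\in M$. Thus
$[E,E]_j\subseteq M$. By the Jacobi identity $[E,E]$ is invariant under $M$,
so it follows that $[E,E]\subseteq E$. Hence $E=L$, and the result follows.
\end{proof}

\section{Groups}\label{s-groups}

Throughout this section $G$ and $A$ are as in Theorem~\ref{t1}. Every
$A$-invariant abelian section of $G$ is the direct sum of its eigenspaces,
because $|A|$ is invertible in the ring $\Z_p$ of $p$-adic integers and
$\Z_p$ contains the roots of unity of order $p-1$. Lifting of eigenelements is
a standard tool (see, for example, \cite{hr}). We also need to count them.

\begin{lemma}\label{l-count}
Let $P$ be a finite $p$-group on which $A$ acts, and let $j$ be a weight.

{\rm (a)} If $N$ is an $A$-invariant normal subgroup, then $P_j$ maps onto
$(P/N)_j$.

{\rm (b)} We have $|P_j|=\prod_Q|Q_j|$, where $Q$ runs over the factors of
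any $A$-invariant central series of $P$.
\end{lemma}

\begin{proof}
Suppose first that $N$ is central, and let $gN\in(P/N)_j$. The subgroup
$\langle g\rangle N$ is abelian and $A$-invariant. The component of weight $j$
of $g$ in this subgroup is an element $g'\in P_j\cap gN$. For $z\in N$ we have
$g'z\in P_j$ exactly when $z\in N_j$. So $P_j$ maps onto $(P/N)_j$ with fibres
of size $|N_j|$. Both parts now follow by induction on $|P|$.
\end{proof}

In particular, $|P|=\prod_j|P_j|$. Hence an $A$-invariant subgroup containing
all the $P_j$ is equal to $P$.

\begin{notat}
For $A$-invariant subgroups $H\leqslant F$ of $G$, put
$T(F,H)=\{j\mid F_j\not\subseteq H\}$.
\end{notat}

\begin{lemma}\label{l-series}
Let $H\leqslant F$ be $A$-invariant subgroups of $G$ such that $T(F,H)$ is
strongly scattered of size at most $s$. Then there is a series of
$A$-invariant subgroups
$F=H_0\geqslant H_1\geqslant\dots\geqslant H_\lambda=H$ with
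$\lambda\leqslant2^s-1$ and $[H_i,H_i]\leqslant H_{i+1}$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $T(F,H)$ is empty, then $F=H$. Otherwise choose an
extreme element $j$ of $T(F,H)$ that is not a sum of two elements of this
set, and put $P=\langle H,F_j\rangle$. Then $P_j=F_j$, so that
$T(F,P)\subseteq T(F,H)\setminus\{j\}$.

Let $L=\bigoplus_i\gamma_i(P)/\gamma_{i+1}(P)$ be the associated Lie ring of
$P$, graded by the eigenspaces of $A$, and consider its homogeneous subring
$$
M=\bigoplus_i\,(H\cap\gamma_i(P))\gamma_{i+1}(P)/\gamma_{i+1}(P).
$$
By Lemma~\ref{l-count}(b), $|L_k|=|P_k|$ and $|M_k|=|H\cap G_k|$ for every
weight $k$. Hence $L_0=0$, and the support of $L/M$ is $T(P,H)$, which
contains $j$ and is contained in $T(F,H)$. Since $L$ is generated by
$P/[P,P]$, we have $L=\langle M,L_j\rangle$. By Lemma~\ref{l-gen} we obtain
$[L,L]_j\subseteq M$.

The subring of $L$ corresponding in the same way to the subgroup $D=H[P,P]$
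is $M+[L,L]$. Its component of degree $j$ is $M_j$, so $|D_j|=|H\cap G_j|$,
again by Lemma~\ref{l-count}(b). Therefore $D_j\subseteq H$, and
$T(D,H)\subseteq T(F,H)\setminus\{j\}$.

By induction there are series of length at most $2^{s-1}-1$ from $F$ to $P$
and from $D$ to $H$. Since $[P,P]\leqslant D\leqslant P$, together they form
the required series.
\end{proof}

\begin{lemma}\label{l-eig}
Let $Q$ be an abelian quotient of two $A$-invariant normal subgroups of $G$,
and let $x\in G_j$. Then every element of $[Q,x]$ has trivial component of
weight $j$.
\end{lemma}

\begin{proof}
We may assume that $x\neq 1$. Write $Q$ additively and regard it as a module
over the local ring $\Z_p\langle x\rangle$, on which $A$ acts by
automorphisms. The element
$$
\tau=\frac1{|A|}\sum_{a\in A}j(a)^{-1}(x^a-1)
$$
satisfies $\tau^b=j(b)\tau$ for all $b\in A$. Therefore
$Q_k\tau\subseteq Q_{k+j}$ for every weight $k$.

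Choose positive integers $m_a\equiv j(a)\pmod{|G|}$. Then
$x^a-1=(x-1)(1+x+\dots +x^{m_a-1})$. Hence $\tau=(x-1)u$, where the
augmentation of $u$ is congruent to $1$ modulo $p$. Thus $u$ is a unit, and
$[Q,x]=Q(x-1)=Q\tau$. The components of weight $j$ of the elements of $Q\tau$
lie in $Q_0\tau$. Finally, $Q_0=0$ by Lemma~\ref{l-count}(a), because
$C_G(A)=1$.
\end{proof}

We can now prove the group analogue of Proposition~\ref{p1}.

\begin{proposition}\label{p2}
Let $G=H_0\geqslant H_1\geqslant\dots\geqslant H_\lambda=F$ be $A$-invariant
subgroups with $[H_i,H_i]\leqslant H_{i+1}$ for all $i$. If a normal subgroup
$K$ is contained in $\langle F,G_j\rangle$ for every $j\in T(G,F)$, then
$\gamma_{\lambda+1}(K)\leqslant\core F$.
\end{proposition}

\begin{proof}
Put $N_i=\core H_i$. It suffices to prove that $[N_i,K]\leqslant N_{i+1}$ for
each $i$. The subgroup $[N_i,N_i]$ is normal in $G$ and lies in $H_{i+1}$, so
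$Q=N_i/N_{i+1}$ is abelian. Let $\pi\colon Q\to H_i/H_{i+1}$ be the
homomorphism induced by inclusion; it commutes with $A$. Let $\pi_j$ be its
composite with the projection onto the eigenspace of weight $j$. If
$j\notin T(G,F)$, then this eigenspace is trivial by Lemma~\ref{l-count}(a).

Let $j\in T(G,F)$. The elements $g\in G$ such that $\pi_j(q^g)=\pi_j(q)$ for
all $q\in Q$ form a subgroup. This subgroup contains $F$, since
$F\leqslant H_i$ and $H_i/H_{i+1}$ is abelian. It contains $G_j$ by
Lemma~\ref{l-eig}. Hence it contains $K$.

Thus $[Q,K]\leqslant\ker\pi$, that is, $[N_i,K]\leqslant H_{i+1}$. Being
normal in $G$, the subgroup $[N_i,K]$ is contained in $N_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $R_s$ be the intersection of the subgroups $\core F$ over all
$A$-invariant subgroups $F\geqslant H$ with $|T(G,F)|\leqslant s$. Then
$R_0=G$ and $R_t\leqslant H$.

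Let $s\geqslant1$, and let $F$ be one of these subgroups. The set
$T(G,F)\subseteq T$ is strongly scattered, so Lemma~\ref{l-series} provides a
series from $G$ to $F$ of length at most $2^s-1$. For each $j\in T(G,F)$ the
subgroup $\langle F,G_j\rangle$ is $A$-invariant and
$|T(G,\langle F,G_j\rangle)|\leqslant s-1$. It therefore contains $R_{s-1}$.
By Proposition~\ref{p2} we have $\gamma_{2^s}(R_{s-1})\leqslant\core F$.

Intersecting over all $F$ gives
$R_{s-1}^{(s)}\leqslant\gamma_{2^s}(R_{s-1})\leqslant R_s$. Consequently,
$$
G^{(1+2+\dots +t)}\leqslant R_t\leqslant H. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
For $H=\langle G_{k+1},\dots ,G_{n-1}\rangle$ we have
$T(G,H)\subseteq\{1,\dots ,k\}$. It remains to apply Lemma~\ref{l-ex}(b) and
Theorem~\ref{t1}.
\end{proof}

\end{document}
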